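\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{cite}

\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\Hbar}{\overline{\mathbf H}}
\newcommand{\p}{\varphi}
\newcommand{\onto}{\twoheadrightarrow}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\numberwithin{equation}{section}

\title[Unbordered Words and Free Profinite Monoids]{Unbordered Words
and the Minimal Ideal of a Free Profinite Monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Steinberg's theorem that the maximal subgroup
of the minimal ideal of a free profinite monoid on a finite alphabet
with at least two letters is a free profinite group of countable rank.
Embedding problems are solved by cutting words at the occurrences of a
single unbordered word.  The proof applies to free pro-$\Hbar$ monoids
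for every non-trivial variety $\pv H$ of finite groups, with no
assumption on extensions or on primes.
\end{abstract}
\maketitle

\section{Introduction}
Closed subgroups of free profinite monoids are projective, by a theorem
of Rhodes and Steinberg~\cite{projective}, but an example of
Almeida~\cite{Almeidasubgroup} shows that even the maximal ones can
fail to be free.  For the maximal subgroup of the minimal ideal,
freeness was a question of Margolis, which Steinberg settled
affirmatively in~\cite{Steinberg}.  Costa and
Steinberg~\cite{CostaSteinberg} later adapted his argument to the
groups associated with irreducible sofic shifts.  We know of no other
proof, and the purpose of this note is to supply a simpler one.

Let $\pv H$ be a variety of finite groups (a class closed under
subgroups, quotients and finite direct products) and write $\Hbar$ for
the variety of finite monoids all of whose subgroups lie in $\pv H$.
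Steinberg's theorem is the case of the following statement in which
$\pv H$ is closed under extension and contains $\mathbb Z/p\mathbb Z$
for infinitely many primes $p$.

\begin{Thm}\label{Theorem1}
Let $\pv H$ be any non-trivial variety of finite groups and let $F$ be
the free pro-$\Hbar$ monoid on a finite set $X$ with $|X|\geq 2$.  Then
the maximal subgroup $G$ of the minimal ideal of $F$ is free
pro-$\pv H$ of countably infinite rank.
\end{Thm}

The second theorem of~\cite{Steinberg}, for which a separate
construction is given there, follows from Theorem~\ref{Theorem1} by a
criterion of Mel'nikov and a counting argument.  It too loses its
hypothesis on primes, as was anticipated in~\cite{Steinberg}.

\begin{Thm}\label{Theorem2}
If in addition $\pv H$ is closed under extension, then the kernel of the
natural map from $G$ onto the free pro-$\pv H$ group on $X$ is free
pro-$\pv H$ of countably infinite rank.
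\end{Thm}

To prove Theorem~\ref{Theorem1} one must lift an epimorphism
$G\onto K$ along an epimorphism $H\onto K$ of finite groups.
In~\cite{Steinberg} this is done by passing to a Sch\"utzenberger
representation, building a monoid of block matrices inside an iterated
wreath product, and computing the maximal subgroup of its minimal ideal.
The wreath product calls for closure under extension, and its outer
factor calls for a large prime.  Here we cut each word at the
occurrences of one long word $u$, assign an element of $H$ to each
piece, and multiply.  The resulting map satisfies $f(sut)=f(s)f(t)$,
and a translate of $f$ is the required lift.  It is onto because the
values on short pieces are ours to prescribe.

From~\cite{Steinberg} we keep the use of the criteria of Iwasawa and
Mel'nikov, the choice of idempotent in \eqref{normal} below, and the
principle of forcing surjectivity by making all possible lifts occur.
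Cutting at an unbordered marker is a classical device in coding theory
and symbolic dynamics.  Lemma~\ref{cutting}, which says that $f$ is
continuous, is a close relative of the results of
Sch\"utzenberger~\cite{Schutz} and of Diekert and Walter~\cite{DW} on
prefix codes of bounded synchronization delay, and the finite monoid
behind it is in the spirit of the synthesis theorem~\cite{synthesis}.
We prove the lemma directly, without appeal to these results.

\section{Minimal ideals}\label{minimal}
Throughout, $\pv H$, $X$ and $F$ are as in Theorem~\ref{Theorem1}, and
$a,b$ are distinct letters of $X$.  The facts recalled in the next two
paragraphs are standard; see~\cite{Almeidabook,qtheor}.

The monoid $F$ is metrizable and the image of $X^*$ is dense in it.
Every homomorphism from $X^*$ to a monoid in $\Hbar$ extends
continuously to $F$.  Every continuous map from $F$ to a finite set
factors through a continuous homomorphism onto a monoid in $\Hbar$.  For
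$s\in F$ the sequence $s^{k!}$ converges to an idempotent $s^\omega$.

There is a unique minimal ideal $I$ of $F$, and it is closed.  If
$e\in I$ is idempotent, then the maximal subgroup at $e$ is $eFe$.  It
is a metrizable pro-$\pv H$ group whose isomorphism type does not depend
on $e$.  We take $e=(a^\omega sb^\omega)^\omega$ for some $s\in I$, so
that
\begin{equation}\label{normal}
a^\omega eb^\omega=e,
\end{equation}
and we put $G=eFe$.

\begin{Prop}\label{words}
Any finitely many distinct words have distinct images in some monoid of
$\Hbar$, so we may regard $X^*$ as a submonoid of $F$.  Each open subset
of $F$ that meets $I$ contains infinitely many words.
\end{Prop}
\begin{proof}
Collapsing all words of length at least $n$ to a zero gives a finite
quotient of $X^*$ with only trivial subgroups, hence a continuous
quotient of $F$.  The words of length less than $n$ remain distinct and
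non-zero there, while $I$ maps to zero.  This proves the first assertion
and shows that $I$ contains no word.  Removing finitely many words from
an open set that meets $I$ therefore leaves a non-empty open set, which
contains another word by density.
\end{proof}

\section{The proofs of Theorems~\ref{Theorem1} and~\ref{Theorem2}}
We shall need two lemmas about words, which are proved in
Sections~\ref{s:unbordered} and~\ref{s:cutting}.  A non-empty word $u$
is \emph{unbordered} if no non-empty word shorter than $u$ is both a
prefix and a suffix of $u$.  In that case distinct occurrences of $u$ in
a word never overlap.  A word is \emph{$u$-free} if $u$ is not a factor
of it.

\begin{Lemma}\label{unbordered}
If $v\in X^*$ and $n>|v|$, then $a^nvb^n$ is unbordered.
\end{Lemma}

\begin{Lemma}\label{cutting}
Let $u$ be an unbordered word, $\mu\colon X^*\to M$ a homomorphism with
$M\in\Hbar$, and $\lambda\colon M\to H$ an arbitrary map to a group
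$H\in\pv H$.  Then there is a continuous map $f\colon F\to H$ which
agrees with $\lambda\mu$ on $u$-free words and satisfies
\begin{equation}\label{rule}
f(sut)=f(s)f(t)\qquad\text{for all } s,t\in F.
\end{equation}
\end{Lemma}

As usual, a pro-$\pv H$ group is called free of countably infinite rank
if it is free pro-$\pv H$ on a countably infinite set converging to $1$.
An \emph{embedding problem} for a pro-$\pv H$ group $P$ is a pair of
continuous epimorphisms $\p\colon P\onto K$ and $\alpha\colon H\onto K$
with $H\in\pv H$.  A \emph{solution} is a continuous epimorphism
$\psi\colon P\onto H$ with $\alpha\psi=\p$.  We use the following
criterion~\cite{Iwasawa}, \cite[Corollary~3.5.10]{RZbook}.

\begin{Thm}[Iwasawa]\label{Iwasawa}
A metrizable pro-$\pv H$ group $P$ all of whose embedding problems have
solutions is free pro-$\pv H$ of countably infinite rank.
\end{Thm}

We recall the classical argument, to make plain that it does not involve
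closure under extension.  The free pro-$\pv H$ group $\Phi$ of countably
infinite rank is metrizable, and its embedding problems have solutions:
lift the images of the finitely many generators not killed by $\p$, send
finitely many others onto $\ker\alpha$, and send the rest to $1$.  Given
an isomorphism $P/U\cong\Phi/V$ of finite continuous quotients and an
open normal subgroup $U'\leq U$ of $P$, solving an embedding problem for
$\Phi$ lifts it to an isomorphism $P/U'\cong\Phi/V'$ with $V'\leq V$.
The same holds with $P$ and $\Phi$ exchanged.  Start from the trivial
quotients and alternate, so that both chains of subgroups have trivial
intersection.  In the limit, $P\cong\Phi$.

\subsubsection*{Proof of Theorem~\ref{Theorem1}}
By Theorem~\ref{Iwasawa} it is enough to solve a given embedding problem
$\p\colon G\onto K$, $\alpha\colon H\onto K$.  Extend $\p$ to a
continuous map $\kappa\colon F\to K$ by $\kappa(s)=\p(ese)$, and observe
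that $\kappa(set)=\kappa(s)\kappa(t)$ for all $s,t\in F$.

We first lift $\kappa$ as a mere map.  Each fibre of $\kappa$ is open
and meets $G\subseteq I$, so by Proposition~\ref{words} there are
pairwise distinct words $w_h$, for $h\in H$, with
$\kappa(w_h)=\alpha(h)$.  Choose a continuous homomorphism
$\mu\colon F\onto M$, with $M\in\Hbar$, through which $\kappa$ factors
and which separates the $w_h$.  Then there is a map
$\lambda\colon M\to H$ with
\[
\lambda\mu(w_h)=h\quad(h\in H)\qquad\text{and}\qquad
\alpha\lambda\mu=\kappa.
\]
Indeed, the first condition defines $\lambda$ on the $\mu(w_h)$, and we
send any other element $\mu(s)$ to some $\alpha$-preimage of
$\kappa(s)$.

Next we replace $e$ by an unbordered word.  Take a word $v$ with
$\mu(v)=\mu(e)$ and an integer $n$, greater than $|v|$ and all the
$|w_h|$, with $\mu(a^n)=\mu(a^\omega)$ and $\mu(b^n)=\mu(b^\omega)$.  The
word $u=a^nvb^n$ is unbordered by Lemma~\ref{unbordered}, and
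$\mu(u)=\mu(e)$ by \eqref{normal}.  Hence
\begin{equation}\label{kapparule}
\kappa(u)=1\qquad\text{and}\qquad
\kappa(sut)=\kappa(s)\kappa(t)\quad(s,t\in F).
\end{equation}
Let $f$ be the map provided by Lemma~\ref{cutting}.  The $w_h$ are
shorter than $u$, so $f(w_h)=h$.  Moreover $\alpha f=\kappa$.  This holds
on $u$-free words by the choice of $\lambda$, then on all words by
\eqref{rule}, \eqref{kapparule} and induction on length, and then on $F$
by continuity.

Let $c$ be the inverse of $eue$ in $G$, and define a continuous map
\[
\psi\colon G\to H,\qquad \psi(g)=f(gc).
\]
For $g,g'\in G$ we have $(gc)u(g'c)=gc(eue)g'c=gg'c$, so $\psi$ is a
homomorphism by \eqref{rule}.  Since $\p(c)=\kappa(u)^{-1}=1$, we have
$\alpha\psi(g)=\p(gc)=\p(g)$.  Finally, $\psi(G)=f(G)$ contains
\[
f(euw_hue)=f(e)\,h\,f(e)
\]
for every $h\in H$, and these elements exhaust $H$.  Thus $\psi$ is a
solution.\qed

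\subsubsection*{Proof of Theorem~\ref{Theorem2}}
For $\pv H$ closed under extension, Mel'nikov's
criterion~\cite[Theorem~8.6.8]{RZbook} reads as follows.  A non-trivial
closed normal subgroup of infinite index in a free pro-$\pv H$ group of
countably infinite rank is again free of that rank, provided that it
maps continuously onto arbitrarily large finite powers of each simple
group $S\in\pv H$.

The projection of $F$ onto the free pro-$\pv H$ group on $X$ sends $e$
to $1$, so it is onto on $G=eFe$.  Let $N$ be the kernel of this
restriction.  It has infinite index, since $\pv H$ contains all cyclic
$p$-groups for some prime $p$.  Let $S\in\pv H$ be simple.  By
Theorem~\ref{Theorem1} there is a continuous epimorphism $G\onto S^m$
for each $m$.  The image of $N$ is normal in $S^m$, so it is isomorphic
to some $S^j$, with quotient $S^{m-j}$.  This quotient is generated by
$|X|$ elements and has $m-j$ distinct projections to $S$, whence
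$m-j\leq|S|^{|X|}$.  So $j$ tends to infinity with $m$.  In particular
$N$ is non-trivial, and the criterion applies.\qed

\section{The proof of Lemma~\ref{unbordered}}\label{s:unbordered}
Suppose that a word of length $\ell$, with $0<\ell<|u|$, is both a
prefix and a suffix of $u=a^nvb^n$.  Its first $\min(\ell,n)$ letters
are $a$ and its last $\min(\ell,n)$ letters are $b$, which forces
$\ell\geq 2n$.  Hence $d=|u|-\ell$ satisfies $0<d\leq|v|<n$.  Letters of
$u$ at distance $d$ from each other are equal, and the first $d$ letters
are $a$.  So $u$ is a power of $a$, which is absurd.\qed

\section{The proof of Lemma~\ref{cutting}}\label{s:cutting}
Since occurrences of $u$ do not overlap, each word has a unique
factorization $w=w_0uw_1u\cdots uw_k$ with $k\geq 0$ and all $w_i$
$u$-free.  Call the $w_i$, which may be empty, the \emph{blocks} of $w$,
and set
\[
f(w)=\lambda\mu(w_0)\,\lambda\mu(w_1)\cdots\lambda\mu(w_k).
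\]
Then $f$ agrees with $\lambda\mu$ on $u$-free words.  It satisfies
\eqref{rule} for words $s,t$, because the blocks of $sut$ are those of
$s$ followed by those of $t$.

Define a congruence on $X^*$ by putting $w\equiv w'$ if
$f(xwy)=f(xw'y)$ for all $x,y\in X^*$, and let $Q=X^*/{\equiv}$.  Clearly
$f$ factors through $Q$.  It suffices to prove $Q\in\Hbar$, for then $f$
extends continuously to $F$ and \eqref{rule} persists by density.

To see that $Q$ is finite, we compute $f$ with a finite automaton.  After
reading $w$ it stores a triple $(g,m,r)$.  Here $g\in H$ is the product
of the factors of $f(w)$ other than the last, $r$ is the longest suffix
of $w_k$ that is shorter than $u$, and $m\in M$ is the image of the part
of $w_k$ preceding $r$.  If the next letter extends $r$ to $u$, the new
triple is $(g\lambda(m),1,1)$.  Otherwise the letter is appended to $r$
and, if $r$ thereby reaches length $|u|$, its first letter is moved into
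$m$.  We have $f(w)=g\lambda(m\mu(r))$.  Words acting in the same way on
the finitely many triples are thus congruent, and so $Q$ is finite.

Now let $\Gamma$ be a non-trivial subgroup of $Q$ and let $T$ be its
preimage in $X^*$, a subsemigroup.  Every word in $T$ has a positive
power representing the identity of $\Gamma$.  If $z$ is any word
representing that identity, then $zwz\equiv w$ and $wzw'\equiv ww'$ for
all $w,w'\in T$.  We show $\Gamma\in\pv H$ by distinguishing two cases.

Suppose first that $u$ occurs in some word of $T$.  Then we can choose
$z$ of the form $puq$.  For $w\in T$ put $\theta(w)=f(qwp)$, which
depends only on the class of $w$.  By \eqref{rule}, for $w,w'\in T$ and
$x,y\in X^*$,
\[
\theta(wzw')=\theta(w)\theta(w')\qquad\text{and}\qquad
f(xzwzy)=f(xp)\,\theta(w)\,f(qy).
\]
The first equation says that $\theta$ induces a homomorphism
$\Gamma\to H$.  The second says that $\theta(w)$ determines the class of
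$zwz\equiv w$, so this homomorphism is injective.  Thus
$\Gamma\in\pv H$.

Suppose instead that all words of $T$ are $u$-free.  As $\Gamma$ is
non-trivial, $T$ contains a non-empty word, so we can choose $z$ with
$|z|\geq|u|$.  Let $w\in T$ and $x,y\in X^*$.  Since $zwz\in T$, an
occurrence of $u$ in $xzwzy$ must meet $x$ or $y$, and hence lies in the
prefix $xz$ or in the suffix $zy$.  The blocks of $xzwzy$ are therefore
those of $xz$ followed by those of $zy$, except that the last block $r$
of $xz$ and the first block $r'$ of $zy$ are replaced by the single
block $rwr'$.  So $f(xzwzy)$ depends on $w$ only through $\mu(w)$.  In
other words, $\mu(w)$ determines the class of $zwz\equiv w$, and
$\Gamma$ is a homomorphic image of the subsemigroup $\mu(T)$ of $M$.  A
group image of a finite semigroup is an image of one of its subgroups,
so again $\Gamma\in\pv H$.

Hence $Q\in\Hbar$.  This proves Lemma~\ref{cutting}, and with it
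Theorems~\ref{Theorem1} and~\ref{Theorem2}.\qed

\end{document}
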